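\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Explicit stabilised methods on the imaginary axis:\\ Schr\"odinger equations and convex Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
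\maketitle

\begin{abstract}
Explicit stabilised methods with $s$ stages have stability intervals of length up to $2s^2$ on the negative real axis. On the imaginary axis the classical optimum is $s-1$, and their use has therefore centred on diffusion. We show that complex coefficients remove this limitation for problems of Schr\"odinger type. We determine the optimal first order stability interval exactly, for every $s$ and every ray of the left half-plane. On the imaginary half-axis its length is $s\cot(\pi/2s)\sim 2s^2/\pi$, and it is attained by a three-term recurrence. At order $p$ the optimal length is $s^2/p$ up to absolute constants on every ray. This gives explicit integrators of any order for semilinear Schr\"odinger equations, with $\bigo(\sqrt{\dt}/\dx)$ matrix-vector products per step and error bounds uniform in the mesh. We also give a globally convergent explicit implementation of implicit Runge--Kutta methods, including Gauss and Radau IIA methods, for nonlinear problems with a convex Hamiltonian. For the implicit midpoint rule we prove a matching lower bound over the whole range between Schr\"odinger and wave equations.
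\end{abstract}

\section{Introduction}

We study the time integration of large stiff systems of the form
\begin{equation}\label{eq:main}
\dot y=F(y):=-e^{i\alpha}\Phi(y),\qquad \Phi=\nabla H+N,\qquad 0\le\alpha\le\pi/2,
\end{equation}
in a complex Hilbert space $\calH$, typically $\C^d$. The energy $H$ is convex, its gradient has a large Lipschitz constant $L$, and $N$ collects local terms such as potentials or reactions. For a second order partial differential equation (PDE) on a mesh of size $\dx$ we have $L=\bigo(\dx^{-2})$. The angle $\alpha=0$ gives diffusion, intermediate angles give Ginzburg--Landau equations, and $\alpha=\pi/2$ gives Schr\"odinger equations. When $\alpha=\pi/2$ and $N=0$, \eqref{eq:main} is a general canonical Hamiltonian system with convex Hamiltonian.

For $\alpha=0$, explicit stabilised methods \cite{Abd15,HaW96} take a step $\dt$ with $\bigo(\sqrt{\dt L})$ function evaluations and without linear algebra. Almuslimani, Vilmart and Zygalakis \cite{AVZ26} recently used a partitioned Chebyshev iteration to implement singly diagonally implicit methods at this cost. They proved convergence for linear diffusion and advection-diffusion, and asked for an extension to Radau IIA and Gauss methods. In all these constructions the stiffest eigenvalues lie near the negative real axis.

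The case $\alpha=\pi/2$, where Gauss methods are most at home, looks quite different. A real stability polynomial of degree $s$ has an imaginary stability interval of length at most $s-1$ \cite{Vic83,KG84}. Krylov approximations of the exponential of a skew-Hermitian matrix also need a number of products proportional to $\dt L$ in general \cite{HL97}. However, the spectrum of a Schr\"odinger operator occupies only one half of the imaginary axis. George, Koellermeier, Jung and Mangan \cite{GKJM26}, following \cite{GJM21}, exploited this with complex coefficients. They found the optimal two-stage polynomial, which doubles the interval, proved a strict gain for other $s$ under additional hypotheses, and computed further polynomials numerically.

Square root effects for Schr\"odinger operators have also appeared in other settings. The explicit Du Fort--Frankel scheme is consistent as soon as $\dt/\dx\to0$ \cite{Wu96}. Chebyshev methods apply to complex shifted Hermitian linear systems \cite{Fre90}. In quantum computing, the linear evolution of low-energy states can be simulated with a number of queries proportional to $\sqrt L$ \cite{LC17,ZS24}. To our knowledge, the optimal stability intervals for general $s$ have not been determined, and no method of arbitrary order has been shown to have this cost on nonlinear problems. We prove the following.
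\begin{enumerate}
\item The optimal first order stability interval on every ray is given by an explicit formula. On the imaginary half-axis its length is $s\cot(\pi/2s)$ (Theorem~\ref{thm:one}).
\item For order $p$ and $s\ge 8(p+1)$, the optimal length lies between two absolute multiples of $s^2/p$, for every $\alpha$ (Theorem~\ref{thm:p}). In this sense the Schr\"odinger equation is no harder to stabilise than the heat equation.
\item For semilinear problems these polynomials give explicit methods of every order. A step costs $\bigo(1+\sqrt{\dt L})$ matrix-vector products and one evaluation of $N$, and the error constant does not depend on $L$ (Theorem~\ref{thm:semi}).
\item For nonlinear $\nabla H$ satisfying a sector condition, the stage equations of implicit Runge--Kutta methods can be solved to relative accuracy $\varepsilon$ with $\bigo((1+\sqrt{\dt L})\log\varepsilon^{-1})$ gradient evaluations (Theorem~\ref{thm:impl}). For the midpoint rule the cost is optimal in $\dt L$, in $\varepsilon$ and in the sector angle, among methods that form linear combinations of gradients. With real combinations of values of $F$, the cost is at least proportional to $\dt L$ (Theorem~\ref{thm:lower}).
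\end{enumerate}

Section~\ref{sec:pre} fixes notation and assumptions. The methods are described in Section~\ref{sec:new} and analysed in Section~\ref{sec:conv}. Section~\ref{sec:ex} applies the results to several PDEs.

\section{Preliminaries}\label{sec:pre}

The inner product of $\calH$ is linear in its first argument, and gradients are taken with respect to $\Re\langle\cdot,\cdot\rangle$. The maps $\nabla H$ and $N$ need not be holomorphic.

\subsection{Stability intervals along a ray}

If $N=0$ and $\nabla H(y)=Ay$ with $A$ Hermitian and $0\le A\le L$, an explicit $s$-stage method gives $y_{n+1}=R(-e^{i\alpha}\dt A)y_n$, where $R$ is a polynomial of degree at most $s$. We denote by $\ell_{s,p}(\alpha)$ the supremum of all $\ell$ for which such a polynomial, with complex coefficients, satisfies
\begin{equation}\label{eq:stab}
R(z)=e^z+\bigo(z^{p+1}),\qquad |R(-e^{i\alpha}x)|\le1\quad\text{for }0\le x\le\ell .
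\end{equation}
The method is then stable for $\dt L\le\ell$. The classical value $\ell_{s,1}(0)=2s^2$ is attained by $T_s(1+z/s^2)$, where $T_s$ is the Chebyshev polynomial.

We shall use V.~Markov's inequality \cite{Riv90}. If $Q$ has degree at most $s$ and $|Q|\le1$ on $[0,\ell]$, then
\begin{equation}\label{eq:markov}
\max_{[0,\ell]}|Q^{(k)}|\le\Big(\frac2\ell\Big)^kT_s^{(k)}(1)\le\frac{(2s^2/\ell)^k}{1\cdot3\cdots(2k-1)} .
\end{equation}
The complex case follows from the real one applied to $\Re(e^{i\varphi}Q)$, $\varphi\in\R$.

\subsection{Implicit Runge--Kutta methods}\label{sec:irk}

Consider an $m$-stage method with invertible coefficient matrix $\calA$ and weights $b$. Let $\bY^0=(y_n,\dots,y_n)\in\calH^m$, and write $\Phi[\bY]$ for $\Phi$ applied to each stage. Matrices of size $m\times m$ act on the stage index. For \eqref{eq:main} the stage equations are
\begin{equation}\label{eq:stage}
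S(\bY-\bY^0)+\dt\,\Phi[\bY]=0,\qquad S=e^{-i\alpha}\calA^{-1}.
\end{equation}
The update $y_{n+1}=y_n+b^T\calA^{-1}(\bY-\bY^0)$ does not amplify errors in $\bY$ by the stiffness. For weights $d_j>0$ we put $\langle\bu,\bv\rangle_d=\sum_jd_j\langle u_j,v_j\rangle$. We make the following assumptions, with $L>0$, $\nu\ge0$ and $\beta\in[0,\pi/2]$.
\begin{itemize}
\item[(A1)] $H$ is convex and $\nabla H$ is $L$-Lipschitz. The map $N$ is continuous, and $\Re\langle N(x)-N(y),x-y\rangle\ge-\nu\|x-y\|^2$ for all $x,y$.
\item[(A2)] $\Re\big(e^{i\beta}\langle\Phi(x)-\Phi(y),x-y\rangle\big)\ge-\nu\|x-y\|^2$ for all $x,y$.
\item[(A3)] There are weights $d_j>0$ and $\sigma>0$ such that $\Re\big(e^{i\beta}\langle Sv,v\rangle_d\big)\ge\sigma\|v\|_d^2$ for all $v\in\C^m$, and $\dt\,\nu\le\sigma/2$.
\end{itemize}
For $\beta=\alpha$, (A2) is the usual one-sided Lipschitz condition on $F$. The inequality for $S$ is then the usual coercivity of $\calA^{-1}$, which holds for all Gauss and Radau IIA methods \cite[Sect.\ IV.14]{HaW96}. Taking $\beta<\alpha$ admits Hamiltonian flows that are far from contractive. For the midpoint rule ($\calA=1/2$) and $\alpha=\pi/2$ we can take $\sigma=2\sin\beta$ for any $\beta>0$.

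Recall the Minty--Browder theorem: a continuous map $G$ of a Hilbert space into itself is bijective if $\Re\langle G(x)-G(y),x-y\rangle\ge\mu\|x-y\|^2$ for some $\mu>0$. We call such a map $\mu$-strongly monotone. After multiplication by $e^{i\beta}$, the left side of \eqref{eq:stage} is $\sigma/2$-strongly monotone. Hence \eqref{eq:stage} has a unique solution $\bY$.

\section{New explicit stabilised methods}\label{sec:new}

\subsection{A complex Chebyshev recurrence}

For $s\ge2$ and $\zeta=e^{i\theta}$ with $0\le\theta\le\pi/s$, define $P_0=1$, $P_1(x)=1-(1+\zeta)x$ and
\begin{equation}\label{eq:rec}
P_{j+1}=P_j+\zeta^2(P_j-P_{j-1})-(1+\zeta)^2xP_j .
\end{equation}
We also define
\begin{equation}\label{eq:Gamma}
\Gamma_s(\theta)=s+\sum_{k=1}^{2s-1}(2s-k)\zeta^k .
\end{equation}
For $\theta=0$ we recover $P_j(x)=T_j(1-2x)$ and $\Gamma_s=2s^2$. In general, \eqref{eq:rec} is a heavy ball iteration whose momentum parameter lies on the unit circle; complex momentum has been used for games in \cite{Lor21}. We shall see that $P_s(-z/\Gamma_s(\theta))$ is the optimal stability polynomial on the ray with $\alpha=\arg\Gamma_s(\theta)$. The imaginary axis corresponds to $\theta=\pi/s$, where $\Gamma_s=s(1+\zeta)/(1-\zeta)$. This gives Algorithm~\ref{alg:one}.

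\begin{algorithm}[ht]
\caption{Optimal first order method for $\dot y=-i(Ay+N(y))$, $0\le A\le L$}\label{alg:one}
\textbf{Input:} State $y_n$, step $\dt$, and $s\ge2$ with $s\cot(\pi/2s)\ge\dt L$.

\textbf{Body:} With $\zeta=e^{i\pi/s}$ and $F_n(K)=-i(AK+N(y_n))$, compute
\begin{align*}
K_0&=y_n,\qquad K_1=K_0+\frac{1-\zeta}{s}\,\dt\,F_n(K_0),\\
K_{j+1}&=K_j+\zeta^2(K_j-K_{j-1})+\frac{1-\zeta^2}{s}\,\dt\,F_n(K_j),\qquad j=1,\dots,s-1.
\end{align*}
\textbf{Output:} $y_{n+1}=K_s$.
\end{algorithm}

\subsection{Methods of arbitrary order}

Let $\nabla H(y)=Ay$ with $A$ Hermitian and $0\le A\le L$, and put $Z=-e^{i\alpha}\dt A$. For a polynomial $R$ of degree at most $s$ satisfying \eqref{eq:stab}, define the polynomials
\begin{equation}\label{eq:B}
B_0=R,\qquad B_k(z)=\frac1{z^k}\Big(R(z)-\sum_{j<k}\frac{z^j}{j!}\Big),\qquad 1\le k\le p+1 .
\end{equation}
Let $g_n(t)$ be the polynomial of degree less than $p$ that takes the values $-e^{i\alpha}N(y_j)$ at $t_j=j\dt$, for $n-p<j\le n$. The method is
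\begin{equation}\label{eq:adams}
y_{n+1}=R(Z)y_n+\sum_{k=1}^p\dt^kB_k(Z)\,g_n^{(k-1)}(t_n).
\end{equation}
This is the exponential Adams method \cite{HO11} with $e^z$ replaced by $R$, using the weights of \cite{BCT82} that avoid order reduction. The right side is a polynomial in $Z$ of degree at most $s$ with vector coefficients. A step therefore needs $s$ products with $A$ and one evaluation of $N$. For $p=1$, $\alpha=\pi/2$ and $R(z)=P_s(-z/\Gamma_s(\pi/s))$, it coincides with Algorithm~\ref{alg:one}.

\subsection{An explicit implementation of implicit methods}

When $\nabla H$ is nonlinear we solve \eqref{eq:stage} iteratively. As in \cite{AVZ26}, we split off a multiple of the identity, so that the stiff solves decouple across the stages. Here the multiple is a complex number $\omega$. It is chosen so that $\omega+\dt\Phi$ is strongly monotone both as it stands and after rotation by $e^{i\beta}$. The first property lets us invert it with an accelerated gradient method. The second makes a rotated Peaceman--Rachford iteration \cite{LM79} contractive. We set
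\begin{equation}\label{eq:par}
\begin{cases}
\kappa=1,\quad \omega=S+\sigma,& \text{if } m=1,\\
\kappa=\|S\|_d/\sigma,\quad\omega=\sqrt2\,\kappa\sigma e^{-i\beta/2},& \text{if } m\ge2,
\end{cases}
\end{equation}
and in both cases
\[
r=\Re(e^{i\beta}\omega)-\dt\,\nu,\qquad c=2re^{-i\beta},\qquad E=\omega I_m-S .
\]

\begin{algorithm}[ht]
\caption{Explicit stabilised solution of the stage equations \eqref{eq:stage}}\label{alg:two}
\textbf{Input:} State $y_n$, step $\dt$, the parameters \eqref{eq:par}, and a stage number $s$.

\textbf{Body:} Set $\bx_0=\bY^0$ and $\bw_0=\omega\bY^0$. For $k=0,1,2,\dots$:
\begin{itemize}
\item Set $\bu_0=\bv_0=\bx_k$. For $j=1,\dots,s$, with $\tau_j=2/(j+1)$, compute
\begin{align*}
&\bar\bu_j=(1-\tau_j)\bu_{j-1}+\tau_j\bv_{j-1},\\
&\frac{2\dt L}{j}(\bv_j-\bv_{j-1})+\omega\bv_j+\dt\,N[\bv_j]=\bw_k-\dt\,\nabla H[\bar\bu_j],\\
&\bu_j=(1-\tau_j)\bu_{j-1}+\tau_j\bv_j .
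\end{align*}
\item Set $\bx_{k+1}=\bu_s$ and $\bw_{k+1}=\bw_k+c\,(cI_m-E)^{-1}(E\bx_{k+1}+S\bY^0-\bw_k)$.
\end{itemize}
\textbf{Output:} The approximation $\bx_k$ of $\bY$.
\end{algorithm}

\begin{remark}
The equation for $\bv_j$ is implicit only in $N$. For a local term it is solved separately at each grid point, and for $N=0$ it is explicit. The only matrix to invert has size $m\times m$. The $m$ stages can be evaluated in parallel, and we count $\nabla H[\cdot]$ as one evaluation. A diagonally implicit method with positive diagonal is treated stage by stage with $m=1$.
\end{remark}

\section{Stability and convergence analysis}\label{sec:conv}

\subsection{The case of order one}

\begin{theorem}\label{thm:one}
Let $s\ge2$ and $0\le\alpha\le\pi/2$. There is $\theta\in[0,\pi/s]$ with $\arg\Gamma_s(\theta)=\alpha$. For this $\theta$ we have
\[
\ell_{s,1}(\alpha)=|\Gamma_s(\theta)|,
\]
and the optimum is attained by $R(z)=P_s(-z/\Gamma_s(\theta))$. In particular,
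\begin{equation}\label{eq:cot}
\ell_{s,1}(\pi/2)=s\cot\frac{\pi}{2s}=\frac2\pi s^2+\bigo(1).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Boundedness.} Put $a=\theta/2$. For $0<x\le1$ define $\phi\in(a,\pi/2]$ by $\cos\phi=\sqrt{1-x}\cos a$. Since $(1+\zeta)^2=4\zeta\cos^2a$, the recurrence \eqref{eq:rec} reads $P_{j+1}=2\zeta\cos(2\phi)P_j-\zeta^2P_{j-1}$. It follows that
\begin{equation}\label{eq:closed}
P_j(x)=\zeta^j\big(\cos2j\phi-i\tan a\cot\phi\,\sin2j\phi\big).
\end{equation}
Indeed, the right side satisfies the same recurrence and equals $1$ for $j=0$. For $j=1$ it equals
\[
\zeta\big(2(1-i\tan a)\cos^2\phi-1\big)=(1-x)(1+\zeta)-\zeta=P_1(x).
\]
As $0\le\tan a\cot\phi\le1$, we obtain $|P_j|\le1$ on $[0,1]$ for every $j$.

\emph{Consistency.} We have $P_j(0)=1$. The numbers $\delta_j=P_{j-1}'(0)-P_j'(0)$ satisfy $\delta_1=1+\zeta$ and $\delta_{j+1}=\zeta^2\delta_j+(1+\zeta)^2$. By induction, $\delta_j=(1+\zeta)\sum_{k=0}^{2j-2}\zeta^k$, and summing over $j$ gives $P_s'(0)=-\Gamma_s(\theta)$. For $\theta>0$, summation of the geometric series in \eqref{eq:Gamma} gives
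\begin{equation}\label{eq:Gclosed}
\Gamma_s(\theta)=is\cot a-i\zeta^s\frac{\sin s\theta}{2\sin^2a}.
\end{equation}
Thus $\Re\Gamma_s(\theta)=\sin^2(s\theta)/(2\sin^2a)>0$ for $0<\theta<\pi/s$. At the endpoints, $\Gamma_s(0)=2s^2$ and $\Gamma_s(\pi/s)=is\cot(\pi/2s)$. By continuity, $\arg\Gamma_s$ takes every value in $[0,\pi/2]$. If $\arg\Gamma_s(\theta)=\alpha$, the stated polynomial satisfies \eqref{eq:stab} with $p=1$ and $\ell=|\Gamma_s(\theta)|$.

\emph{Optimality.} Let $R$ be any polynomial of degree at most $s$ satisfying \eqref{eq:stab} with $p=1$, and put $Q(x)=R(-e^{i\alpha}\ell x)$. Then $Q(0)=1$, $Q'(0)=-\ell e^{i\alpha}$, and $|Q|\le1$ on $[0,1]$.

Fix any $\theta\in[0,\pi/s)$. Since $a<\pi/2s$, the values $\phi=k\pi/2s$, $1\le k\le s$, correspond to points $0<x_1<\dots<x_s=1$. By \eqref{eq:closed}, $P_s(x_k)=(-1)^k\zeta^s$. Let $l_0,\dots,l_s$ be the Lagrange basis for the nodes $0,x_1,\dots,x_s$. For $k\ge1$, $l_k'(0)$ has the sign $(-1)^{k-1}$. Interpolating $P_s-Q$, which vanishes at $0$, and differentiating gives
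\[
\ell e^{i\alpha}-\Gamma_s(\theta)=\sum_{k=1}^s|l_k'(0)|\,\big((-1)^kQ(x_k)-\zeta^s\big).
\]
Multiply by $\zeta^{-s}$ and take real parts. Using $|Q(x_k)|\le1$ and \eqref{eq:Gclosed}, we find
\begin{equation}\label{eq:support}
\ell\cos(\alpha-s\theta)\le\Re\big(\zeta^{-s}\Gamma_s(\theta)\big)=s\cot(\theta/2)\sin s\theta .
\end{equation}
The right side is positive, and is to be read as $2s^2$ when $\theta=0$.

If $\alpha<\pi/2$, choose $\theta$ with $\arg\Gamma_s(\theta)=\alpha$. The middle term of \eqref{eq:support} is then $|\Gamma_s(\theta)|\cos(\alpha-s\theta)$, so the cosine is positive and $\ell\le|\Gamma_s(\theta)|$. If $\alpha=\pi/2$, then \eqref{eq:support} gives $\ell\le s\cot(\theta/2)$ for all $\theta\in(0,\pi/s)$, and we let $\theta\to\pi/s$.
\end{proof}

\begin{remark}
For $s=2$ and $\alpha=\pi/2$ we obtain $R(z)=1+z+\frac{1-i}{2}z^2$ and $\ell=2$, which is the two-stage result of \cite{GKJM26}. Formula \eqref{eq:closed} is an entry of a product of $SU(2)$ rotations with equally spaced phases, as used in quantum signal processing \cite{LC17}. Geometrically, \eqref{eq:cot} is twice the area of a regular polygon with $2s$ unit sides.
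\end{remark}

\begin{remark}
Algorithm~\ref{alg:one} has the internal stability of the classical Chebyshev method. All stage polynomials are bounded by one. A perturbation of stage $j$ reaches the output multiplied by $\zeta^{s-j}\sin(2(s-j+1)\phi)/\sin2\phi$, which has modulus at most $s-j+1$.
\end{remark}

\subsection{The case of arbitrary order}

\begin{theorem}\label{thm:p}
For all $s\ge p\ge1$ and $0\le\alpha\le\pi/2$,
\[
(p+1)\Big\lfloor\frac{s}{8(p+1)}\Big\rfloor^2\le\ell_{s,p}(\alpha)\le\frac{e\,s^2}{p}.
\]
\end{theorem}

The difficulty on the imaginary axis is that the exponential has modulus exactly one, so there is no room for an approximation error. We first damp it by a factor that preserves the order. We then interpolate with an error smaller than the damping at every point.

\begin{proof}
For the upper bound, apply \eqref{eq:markov} with $k=p$ to $Q(x)=R(-e^{i\alpha}x)$, for which $|Q^{(p)}(0)|=1$. By concavity of the logarithm, $1\cdot3\cdots(2p-1)\ge(2p/e)^p$. This gives $\ell\le es^2/p$.

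For the lower bound, put $q=p+1\ge2$ and $n=\lfloor s/8q\rfloor$. We may assume $n\ge1$, and we set $\ell=qn^2$. Define
\[
\chi(x)=e^{-x}\sum_{k<q}\frac{x^k}{k!},\qquad f(x)=\exp(-e^{i\alpha}x)\chi(x),
\]
and the polynomials
\[
t(x)=\tfrac12\big(1-T_n(1-2x/\ell)\big),\qquad \Pi(x)=t(x)^q\,T_{7qn}(1-2x/\ell).
\]
The polynomial $\Pi$ has degree $8qn\le s$. All its zeros lie in $[0,\ell]$, and $0$ is a zero of order $q$. Let $Q$ be the Hermite interpolant of $f$ at these zeros. Then $\deg Q<s$, and $Q(x)=\exp(-e^{i\alpha}x)+\bigo(x^q)$ because $\chi(x)=1+\bigo(x^q)$. It remains to prove $|Q|\le1$ on $[0,\ell]$, since we can then take $R(z)=Q(-e^{-i\alpha}z)$.

In the variable $u$ given by $x=\ell\sin^2(u/n)$, we have $t=\sin^2u$ and $\Pi=\sin^{2q}u\,\cos(14qu)$. For real $u$, $|\sin u|\le n|\sin(u/n)|$, so $0\le t(x)\le\min(1,x/q)$ on $[0,\ell]$. The function $1-\chi$ is increasing on $[0,\infty)$. For $x\le q$ it is at least $e^{-x}x^q/q!\ge e^{-q}(x/q)^q$. Therefore
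\begin{equation}\label{eq:margin}
1-\chi(x)\ge e^{-q}\,t(x)^q,\qquad 0\le x\le\ell .
\end{equation}

Hermite's error formula states that
\begin{equation}\label{eq:hermite}
f(x)-Q(x)=\frac{\Pi(x)}{2\pi i}\oint\frac{f(\eta)\,d\eta}{\Pi(\eta)(\eta-x)} .
\end{equation}
We take as contour the ellipse $\eta=\ell\sin^2((\xi+i)/n)$, $|\xi|\le n\pi/2$, with foci $0$ and $\ell$, oriented positively. On it, $|\sin(\xi+i)|\ge\sinh1>1$ gives $|\Pi(\eta)|\ge\sinh14q$. For $x\in[0,\ell]$ we have $\ell\cosh(2/n)=|\eta|+|\eta-\ell|\le2|\eta-x|+\ell$. Hence $|\eta-x|\ge\ell\sinh^2(1/n)\ge q$.

Write $n\sin((\xi+i)/n)=X+iY$, so that $\eta=q(X+iY)^2$, $|X|\ge2|\xi|/\pi$ and $|Y|\le\sinh1<1.18$. We have
\[
\Big|\sum_{k<q}\frac{\eta^k}{k!}\Big|\le2^qe^{|\eta|/2},\qquad
\Re\big((1+e^{i\alpha})\eta\big)\ge q\,(X^2-2Y^2-2|XY|).
\]
With $2|XY|\le X^2/4+4Y^2$, these imply
\[
\tfrac1q\log|f(\eta)|\le\log2-\tfrac14X^2+\tfrac{13}2Y^2\le10-\tfrac14X^2 .
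\]
As $q\ge2$, we get $|f(\eta)|\le e^{10q}e^{-X^2/2}$. Moreover,
\[
|d\eta|\le2q\cosh(1)(|X|+1.18)\,d\xi,\qquad (|X|+1.18)e^{-X^2/4}\le2.1,\qquad e^{-X^2/4}\le e^{-\xi^2/\pi^2}.
\]
Consequently
\[
\frac1{2\pi q}\oint|f(\eta)|\,|d\eta|\le2.1\cosh(1)\sqrt\pi\,e^{10q}\le6e^{10q}.
\]
Since $|\Pi(x)|\le t(x)^q$ on $[0,\ell]$, \eqref{eq:hermite} and \eqref{eq:margin} give
\[
|f(x)-Q(x)|\le\frac{6e^{10q}}{\sinh14q}\,t(x)^q\le e^{-q}t(x)^q\le1-\chi(x).
\]
Finally $|f(x)|\le\chi(x)$, and so $|Q(x)|\le1$.
\end{proof}

\subsection{The case of semilinear equations}

\begin{theorem}\label{thm:semi}
Consider \eqref{eq:main} with $\nabla H(y)=Ay$, where $A$ is Hermitian with $0\le A\le L$, and with $N$ Lipschitz with constant $\nu$. Assume that $y(t)$ is of class $C^{p+1}$ on $[0,T]$ and that $g(t)=-e^{i\alpha}N(y(t))$ is of class $C^p$. Let $R$ have degree at most $s$ and satisfy \eqref{eq:stab}, with $\ell\ge\dt L$ and $s^2\le M\ell$. Then \eqref{eq:adams} satisfies, for $t_n\le T$,
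\[
\|y_n-y(t_n)\|\le C\Big(\max_{j<p}\|y_j-y(t_j)\|+\dt^p\max_{[0,T]}\big(\|y^{(p+1)}\|+\|g^{(p)}\|\big)\Big),
\]
where $C$ depends only on $p$, $M$, $\nu$ and $T$. For every $p$, $\alpha$ and $\dt L$ there is such a polynomial with
\[
M=64(p+1),\qquad s\le8\sqrt{(p+1)\dt L}+8(p+1).
\]
For Algorithm~\ref{alg:one} one can take $M=2$.
\end{theorem}

\begin{proof}
The operator $Z$ is normal, so $\|R(Z)\|\le1$. Taylor's formula and \eqref{eq:markov} give $\|B_k(Z)\|\le(2M)^k$ for $k\le p+1$.

Put $v_k=\dt^ky^{(k)}(t_n)$. Differentiating the equation gives $\dt^kg^{(k-1)}(t_n)=v_k-Zv_{k-1}$. By \eqref{eq:B}, $zB_k=B_{k-1}-1/(k-1)!$. The following sum therefore telescopes:
\begin{equation}\label{eq:tele}
R(Z)y(t_n)+\sum_{k=1}^{p+1}\dt^kB_k(Z)g^{(k-1)}(t_n)=\sum_{k=0}^p\frac{v_k}{k!}+B_{p+1}(Z)v_{p+1}.
\end{equation}
Let $D$ denote the maximum over $[0,T]$ in the statement. The right side of \eqref{eq:tele} is $y(t_{n+1})+\bigo(\dt^{p+1}D)$, and the term $k=p+1$ on the left is $\bigo(\dt^{p+1}D)$.

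Each quantity $\dt^{k-1}g_n^{(k-1)}(t_n)$ is a linear combination of the $p$ interpolated values, with coefficients depending only on $p$ and $k$. This formula is exact for polynomials of degree less than $p$. Applied to the values $g(t_j)$, it thus gives $\dt^{k-1}g^{(k-1)}(t_n)+\bigo(\dt^pD)$. Subtracting \eqref{eq:tele} from \eqref{eq:adams}, the errors $e_n=y_n-y(t_n)$ satisfy
\[
\|e_{n+1}\|\le\|e_n\|+C_1\nu\dt\max_{j\le n}\|e_j\|+C_1\dt^{p+1}D ,
\]
with $C_1=C_1(p,M)$. The discrete Gronwall lemma gives the estimate.

For the last claims, use the polynomial from the proof of Theorem~\ref{thm:p} with $s=8(p+1)\lceil\sqrt{\dt L/(p+1)}\rceil$, and note that $s\cot(\pi/2s)\ge s^2/2$ for $s\ge2$.
\end{proof}

\subsection{The case of nonlinear convex Hamiltonians}

\begin{theorem}\label{thm:impl}
Assume (A1)--(A3), and let $s\ge336\sqrt{\kappa\dt L/\sigma}$. Then the iterates of Algorithm~\ref{alg:two} satisfy
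\begin{equation}\label{eq:rate}
\|\bx_k-\bY\|_d\le10\Big(1-\frac1{28\kappa}\Big)^k\|\bY^0-\bY\|_d .
\end{equation}
With the smallest such $s$, relative accuracy $\varepsilon\le1/2$ costs
\[
\bigo\big(\kappa\,(1+\sqrt{\kappa\dt L/\sigma})\log\varepsilon^{-1}\big)
\]
evaluations of $\nabla H$ and local solves, with an absolute constant. For the midpoint rule with $\alpha=\pi/2$, the cost is $\bigo\big((1+\sqrt{\dt L/\sin\beta})\log\varepsilon^{-1}\big)$.
\end{theorem}

The inner loop is a form of Nesterov's method \cite{Nes18} in which a monotone term, not necessarily a gradient, is treated implicitly. Splittings of this kind are analysed in \cite{CLO17,CW23}. We include the short proof of the estimate that we need.

\begin{lemma}\label{lem:inner}
Assume (A1), and let $\mu=\Re\omega-\dt\,\nu>0$. Let $X(\bw)$ be the solution of $\omega\bx+\dt\Phi[\bx]=\bw$. Then the inner loop of Algorithm~\ref{alg:two} is well defined, and
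\[
\|\bx_{k+1}-X(\bw_k)\|_d\le\frac{\sqrt{2\dt L/\mu}}{s}\,\|\bx_k-X(\bw_k)\|_d .
\]
\end{lemma}

\begin{proof}
The stages decouple, so we consider one of them and write $(\cdot,\cdot)=\Re\langle\cdot,\cdot\rangle$. The map $G(v)=\omega v+\dt N(v)-w_k$ is $\mu$-strongly monotone. Hence each $v_j$ and the solution $x_*$ of $\dt\nabla H(x_*)+G(x_*)=0$ exist and are unique. Put $\lambda=\dt L$, $e_j=v_j-x_*$ and
\[
D(u)=\dt\big(H(u)-H(x_*)-(\nabla H(x_*),u-x_*)\big)\ge0 .
\]
Let $h_j=\nabla D(\bar u_j)$. We have
\[
u_j-\bar u_j=\tau_j(v_j-v_{j-1})=(1-\tau_j)(u_{j-1}-\bar u_j)+\tau_j(x_*-\bar u_j)+\tau_je_j .
\]
Since $D$ is convex, has a $\lambda$-Lipschitz gradient and vanishes at $x_*$, it follows that
\begin{align*}
D(u_j)&\le D(\bar u_j)+(h_j,u_j-\bar u_j)+\tfrac\lambda2\tau_j^2\|v_j-v_{j-1}\|^2\\
&\le(1-\tau_j)D(u_{j-1})+\tau_j(h_j,e_j)+\tfrac\lambda2\tau_j^2\|v_j-v_{j-1}\|^2 .
\end{align*}
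The equation for $v_j$ reads $h_j=-\frac{2\lambda}j(v_j-v_{j-1})-G(v_j)+G(x_*)$. Hence
\[
(h_j,e_j)\le-\mu\|e_j\|^2-\tfrac\lambda j\big(\|e_j\|^2-\|e_{j-1}\|^2+\|v_j-v_{j-1}\|^2\big).
\]
We insert this, multiply by $j(j+1)/2$ and use $j\tau_j\le2$, to obtain
\[
\tfrac{j(j+1)}2D(u_j)+\lambda\|e_j\|^2+\mu j\|e_j\|^2\le\tfrac{(j-1)j}2D(u_{j-1})+\lambda\|e_{j-1}\|^2 .
\]
Summation gives $\mu\sum_{j=1}^sj\|e_j\|^2\le\lambda\|e_0\|^2$. Finally $u_s=\frac2{s(s+1)}\sum_{j=1}^sjv_j$, so Jensen's inequality yields $\|u_s-x_*\|^2\le2\lambda\|e_0\|^2/(\mu s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:impl}]
All norms are the weighted ones. In both cases of \eqref{eq:par} we have
\begin{equation}\label{eq:size}
\kappa\ge1,\qquad \mu\ge\kappa\sigma/2,\qquad r\ge\kappa\sigma/2,\qquad\|E\|\le(1+\sqrt2)\kappa\sigma .
\end{equation}
For $m=1$ this follows from $E=\sigma$, $\Re S\ge0$ and $\Re(e^{i\beta}S)\ge\sigma$. For $m\ge2$ it follows from $\|S\|\ge\sigma$ and $\Re\omega=\Re(e^{i\beta}\omega)\ge\kappa\sigma$. The factor in Lemma~\ref{lem:inner} is therefore at most $\delta=1/(168\kappa)$.

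Let $\bw_*=E\bY+S\bY^0$. By \eqref{eq:stage}, $\bw_*=\omega\bY+\dt\Phi[\bY]$, that is, $X(\bw_*)=\bY$. Assumption (A2) gives
\[
\Re\big(e^{i\beta}\langle\bw-\bw_*,X(\bw)-\bY\rangle\big)\ge r\|X(\bw)-\bY\|^2 .
\]
Using Cauchy--Schwarz for the first inequality below, and expanding the square for the second, we obtain
\begin{equation}\label{eq:refl}
r\|X(\bw)-\bY\|\le\|\bw-\bw_*\|,\qquad\|c(X(\bw)-\bY)-(\bw-\bw_*)\|\le\|\bw-\bw_*\| .
\end{equation}
By (A3) and the definition of $r$, for $v\in\C^m$,
\[
\|(c-E)v\|^2-\|Ev\|^2=4r^2\|v\|^2-4r\Re\big(e^{i\beta}\langle Ev,v\rangle\big)\ge4r(\sigma-\dt\,\nu)\|v\|^2\ge2r\sigma\|v\|^2 .
\]
Thus $c-E$ is invertible, and by \eqref{eq:size},
\begin{equation}\label{eq:cayley}
\|E(c-E)^{-1}\|\le\Big(1+\frac1{6\kappa}\Big)^{-1/2}\le\rho:=1-\frac1{14\kappa}.
\end{equation}
The update of $\bw_k$ can be rewritten as
\[
\bw_{k+1}-\bw_*=E(c-E)^{-1}\big(c(\bx_{k+1}-\bY)-(\bw_k-\bw_*)\big).
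\]

Put $a_k=\|\bw_k-\bw_*\|$ and $b_k=r\|\bx_k-\bY\|$. Lemma~\ref{lem:inner} and \eqref{eq:refl} give $r\|\bx_{k+1}-X(\bw_k)\|\le\delta(a_k+b_k)$. Combining this with \eqref{eq:refl}, \eqref{eq:cayley} and $|c|=2r$, we find
\[
a_{k+1}\le\rho\big(a_k+2\delta(a_k+b_k)\big),\qquad b_{k+1}\le a_k+\delta(a_k+b_k).
\]
The quantity $\mathcal E_k=\max(a_k,b_k/2)$ therefore satisfies
\[
\mathcal E_{k+1}\le\max\Big(\rho(1+6\delta),\frac{1+3\delta}2\Big)\mathcal E_k\le\Big(1-\frac1{28\kappa}\Big)\mathcal E_k .
\]
Finally $\bw_0-\bw_*=E(\bY^0-\bY)$ and $\|E\|\le5r$, so $\mathcal E_0\le5r\|\bY^0-\bY\|$. Since $\|\bx_k-\bY\|\le2\mathcal E_k/r$, this proves \eqref{eq:rate}.
\end{proof}

\subsection{Why complex coefficients, and can the cost be reduced?}

Consider the midpoint rule with $\alpha=\pi/2$, $N=0$ and $y_n=0$, whose stage equation is $Y=\frac{\dt}2F(Y)$. A \emph{complex span method} produces points $u_0=0,u_1,u_2,\dots$ such that $u_k$ is a complex linear combination of $F(u_0),\dots,F(u_{k-1})$. The coefficients may depend on the problem in any way. This class contains Algorithm~\ref{alg:two}, all explicit Runge--Kutta iterations and the usual unpreconditioned Krylov methods. In a \emph{real span method} the coefficients are real. The proof below adapts the tridiagonal examples of \cite{Nes18}.

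\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] Let $0<\beta\le\pi/2$ and $\dt L\sin\beta\ge12$. There is a quadratic $H$ satisfying (A1) and (A2) with $\nu=0$, with $Y\ne0$, for which every complex span method satisfies
\[
\|u_k-Y\|\ge\exp\Big(-7k\sqrt{\frac{\sin\beta}{\dt L}}\Big)\|Y\| .
\]
\item[(b)] For all $\dt,L>0$ there is a problem with $\nabla H(y)=Ay-f$, where $A$ is Hermitian and $0\le A\le L$, with $Y\neq0$, for which every real span method satisfies
\[
\|u_k-Y\|\ge\exp\Big(-\frac{2k}{\dt L}\Big)\|Y\| .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We work with square summable sequences $(y_j)_{j\ge1}$, with unit vectors $e_j$ and the convention $y_0=0$. In both constructions, $F$ maps the span of $e_1,\dots,e_k$ into that of $e_1,\dots,e_{k+1}$, and the solution is geometric, $Y_j=\xi\varrho^j$. Then $u_k$ lies in the span of $e_1,\dots,e_k$, so that $\|u_k-Y\|\ge|\varrho|^k\|Y\|$. It remains to construct the examples and to bound $|\varrho|$.

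(a) Let $(Ky)_j=(2y_j-y_{j-1}-y_{j+1})/4$, so that $0\le K\le1$, and let $\lambda=\dt L/4$. Define $H$ by
\[
\tfrac{\dt}2\nabla H(y)=\lambda Ky+a\Re y+ib\Im y-\tfrac{\lambda}{4}\xi e_1 ,
\]
with the following parameters:
\[
\begin{cases}
a=b=0,\quad\xi=1,\quad\gamma=-i,&\text{if }\beta\ge\pi/4,\\
a=\tan\beta,\quad b=2a+1/a,\quad\xi=1+ia,\quad\gamma=2a,&\text{if }\beta<\pi/4 .
\end{cases}
\]
In both cases $0\le a\le b\le3/\sin\beta\le\lambda$, which gives (A1). In the first case (A2) is clear. In the second, the product $\langle\nabla H(x)-\nabla H(y),x-y\rangle$ satisfies
\[
|\Im\langle\cdot,\cdot\rangle|\le\frac{b-a}{2\sqrt{ab}}\,\Re\langle\cdot,\cdot\rangle,\qquad
\frac{b-a}{2\sqrt{ab}}\le\frac12\sqrt{\frac ba}\le\frac1a=\cot\beta ,
\]
which is (A2).

The stage equation is $\lambda KY+CY=\frac\lambda4\xi e_1$, where $Cy=a\Re y+ib\Im y-iy$ acts componentwise. One checks that $C\xi=\gamma\xi$. Choose $\vartheta$ with $\Re\vartheta>0$ and $\sinh^2\vartheta=\gamma/\lambda$, real in the second case, and put $\varrho=e^{-2\vartheta}$. Either $C$ is complex linear or $\varrho$ is real, so $C(\xi\varrho^j)=\gamma\xi\varrho^j$. Since $\varrho+\varrho^{-1}=2+4\gamma/\lambda$, the sequence $Y_j=\xi\varrho^j$ solves the equation. Finally $\Re\vartheta\le|\sinh\vartheta|$ and $|\gamma|\le3\sin\beta$, which give
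\[
-\log|\varrho|\le2\sqrt{|\gamma|/\lambda}\le7\sqrt{\sin\beta/(\dt L)} .
\]

(b) On real sequences, let $(Wy)_j=\frac L2(y_{j+1}-y_{j-1})$. This operator is skew-symmetric and injective, and $\|W\|\le L$. Its polar decomposition is $W=-JA$, where $0\le A\le L$ and $J$ is orthogonal, commutes with $A$ and satisfies $J^2=-I$. Taking $J$ as multiplication by $i$ turns the space into a complex Hilbert space with the same norm, in which $A$ is Hermitian. Thus $F(y)=Wy-\frac L2e_1$ has the required form $-i(Ay-f)$. The stage equation is solved by $Y_j=\varrho^j$, where $\varrho=-e^{-\vartheta}$ and $\sinh\vartheta=2/(\dt L)$. Hence $-\log|\varrho|\le2/(\dt L)$.
\end{proof}

Part (a) matches Theorem~\ref{thm:impl} up to an absolute constant. Part (b) explains the classical barrier: a method with real coefficients cannot distinguish a Schr\"odinger equation from an advection equation.

\section{Examples}\label{sec:ex}

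\subsection{Semilinear Schr\"odinger equations}

Let $A$ be a Hermitian positive semidefinite discretisation of $-\nabla\cdot(a(x)\nabla)$ with $L=\bigo(\dx^{-2})$, and let $N$ be Lipschitz. No structure of the mesh and no regularity of $a$ are used. Table~\ref{tab} compares the step $\dt L$ allowed by Algorithm~\ref{alg:one} with the optimum for real coefficients. By Theorem~\ref{thm:semi}, for smooth solutions and accurate starting values, an error $\bigo(\dt^p)$ on a fixed time interval costs $\bigo(\dt^{-1}+\dt^{-1/2}\dx^{-1})$ products. Methods subject to the usual step restriction need of order $\dx^{-2}$ products.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$s$&2&3&4&5&10&20&100\\
\hline
real coefficients, $s-1$&1&2&3&4&9&19&99\\
complex coefficients, \eqref{eq:cot}&2&5.20&9.66&15.39&63.14&254.1&6366\\
\hline
\end{tabular}
\caption{Optimal first order stability intervals on the imaginary half-axis.}\label{tab}
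\end{table}

Assumptions (A1) and (A2) hold here with $\beta=\alpha$, where $\nu$ is the Lipschitz constant of $N$. Theorem~\ref{thm:impl} therefore covers Gauss and Radau IIA methods with any number of stages, under a step restriction that involves only $\nu$. The same is true for $\alpha=\beta=0$ and any convex $H$ satisfying (A1), which is the diffusion-reaction case of the question in \cite{AVZ26}.

\subsection{Quasilinear equations without a step restriction}

Let $B$ be a real-linear symmetric map with spectrum in $[a,Ma]$, $a\ge0$. Kantorovich's inequality gives $\Re\langle Bv,v\rangle\ge\frac{2\sqrt M}{1+M}\|Bv\|\|v\|$. Hence $\langle Bv,v\rangle$ lies in the sector
\[
|\arg z|\le\pi/2-\beta,\qquad\sin\beta=\frac{2\sqrt M}{1+M}.
\]
This property is preserved by sums, by integration along segments and by the substitution $B\mapsto D^*BD$ with $D$ complex linear. So (A2) holds with $\nu=0$ whenever $\Phi$ is the gradient of a sum of terms $\psi_k(D_ky)$ whose Hessians are of this kind at each point. The number $a$ may vary and may vanish. Such sector bounds are familiar for the complex Ginzburg--Landau equation \cite{OY02}.

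For instance, consider the standard variational discretisations of
\[
iu_t=-\nabla\cdot\Big(\psi'(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)+|u|^2u ,
\]
where $\psi$ is even, convex and of class $C^2$, $\psi''$ is bounded, and $\frac13\psi'(t)\le t\psi''(t)\le3\psi'(t)$ for $t>0$. Then $M=3$ and $\beta=\pi/3$, and the cubic term is placed in $N$. For the midpoint rule, $\sigma=\sqrt3$. For the fourth order Gauss method, $\calA^{-1}$ is diagonally similar to a normal matrix with eigenvalues $2\sqrt3\,e^{\pm i\pi/6}$, so $\sigma=\sqrt3$ and $\kappa=2$. Both methods have a unique stage solution for every $\dt$ and all data, and it is computed with $\bigo((1+\sqrt{\dt}/\dx)\log\varepsilon^{-1})$ evaluations.

\subsection{General convex Hamiltonians}

Let $N=0$ and $\alpha=\pi/2$. For any convex $H$ with $L$-Lipschitz gradient,
\[
\|\nabla H(x)-\nabla H(y)\|^2\le L\Re\langle\nabla H(x)-\nabla H(y),x-y\rangle .
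\]
This gives (A2) for every $\beta<\pi/2$, with $\nu=L\sin^2\beta/(4\cos\beta)$. The midpoint rule satisfies (A3) if we take $\tan\beta=4/(\dt L)$, and the cost is then $\bigo((1+\dt L)\log\varepsilon^{-1})$. This is the usual cost for wave equations, and Theorem~\ref{thm:lower}(a) with $\sin\beta=12/(\dt L)$ shows that it cannot be improved for this class. The quantity $\sqrt{\dt L/\sin\beta}$ thus interpolates between the Schr\"odinger and wave regimes.

\subsection{The Landau--Lifshitz--Gilbert equation}

The complex structure may be hidden in a real problem. Given unit vectors $\mathbf m_j\in\R^3$ on a grid, a step of the tangent plane scheme \cite{Alo08} seeks $v_j\perp\mathbf m_j$ with
\[
\alpha_Gv+\mathbf m\times v+\dt\,Av=f .
\]
Here $\alpha_G\ge0$ is the damping, and $A$ is the negative finite difference Laplacian followed by projection onto the tangent planes. Defining $iv=-\mathbf m\times v$ turns this into \eqref{eq:stage} with one stage and $S=\alpha_G-i$. Summing over the edges $jk$ of the grid,
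\[
|\Im\langle Av,v\rangle|=\dx^{-2}\Big|\sum_{jk}(v_j-v_k)\cdot\big((\mathbf m_j-\mathbf m_k)\times v_k\big)\Big|\le G\,\big(\Re\langle Av,v\rangle\big)^{1/2}\|v\| ,
\]
where $G^2=\dx^{-2}\max_k\sum_{j\sim k}|\mathbf m_j-\mathbf m_k|^2$. So (A2) holds with $\beta=\pi/4$ and $\nu=G^2/(4\sqrt2)$, and we can take $\sigma=1/\sqrt2$. If $\dt\,G^2\le2$, the step costs $\bigo((1+\sqrt{\dt}/\dx)\log\varepsilon^{-1})$ products, uniformly as $\alpha_G\to0$.

\section{Conclusion}

Quadratic growth of the stability interval is available on every ray of the left half-plane and at every order, once complex coefficients are allowed. At order one the optimal method is explicit and is as simple as the classical Chebyshev recurrence. The resulting cost of order $\sqrt{\dt}/\dx$ per step carries over to semilinear Schr\"odinger equations at any order, and to implicit steps for quasilinear convex Hamiltonians. As with implicit methods, the stiffest modes are kept stable but are not propagated accurately.

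Several questions remain. We have not determined the exact value of $\ell_{s,p}$ for $p\ge2$, and the constants in Theorems~\ref{thm:p} and~\ref{thm:impl} have not been optimised. Only the first order method comes with a three-term recurrence and a bound on internal error growth. The lower bounds concern span methods and do not apply to solvers that use further structure, such as multigrid or Fourier transforms. Finally, this paper contains no numerical experiments, and efficient second and fourth order codes remain to be built.

\end{document}
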